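# The Second Higgs Boson Is Lighter than 1.8 TeV in Minimal Gauge Mediation with Messenger-Diluted Gravitino Warm Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Yanagida and Yokozaki found $m_{H/A}\lesssim4$ TeV in minimal gauge mediation when the gravitino is warm dark matter diluted by late messenger decay. We lower this bound to $1.8$ TeV, in the same model and with the same definition of warm dark matter. The dilution cools the gravitino, so that only $m_{3/2}\lesssim27$ keV is warm. Coannihilation of the messenger supermultiplet limits the entropy available. The operator that lets the messengers decay also produces goldstino dark radiation, which only a large bottom Yukawa coupling can suppress, and that coupling makes $H$ and $A$ light. The bound holds at leading order for a reheating temperature above 4 MeV after the decay and $\Delta N_{\rm eff}\le0.15$. It uses neither the 125 GeV Higgs mass nor the boundary condition on the $B$-term. At the large $\tan\beta$ that the model predicts, it lies below the existing LHC limit.

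## I. Introduction

Gauge mediation transmits supersymmetry (SUSY) breaking without new flavor violation. In the minimal gauge mediation (MGM) model [2], the $B$-term also vanishes at the messenger scale. This removes the new CP phases and leads to a large $\tan\beta$ [3]. The observed Higgs mass then points to squarks near 10 TeV [2,4], and the heavy Higgs bosons $H$ and $A$ become the most accessible new particles.

The model also offers a dark matter candidate. A thermalized keV gravitino is overabundant, but long-lived messengers can dilute it when they decay [5,6]. Choi, Yanagida and Yokozaki [1] required the diluted gravitino to be warm dark matter (WDM). They took $10\ {\rm keV}\lesssim m_{3/2}\lesssim100$ keV and a messenger coupling $k\lesssim1$, imposed $m_h=125$ GeV, and obtained $m_{H/A}\lesssim4$ TeV numerically. We know of no later improvement of this bound.

In this work we show that the same scenario requires $m_{H/A}\lesssim1.8$ TeV. In Ref. [1] the dilution was used only to fix a free mixing parameter. In fact it ties the superpartner scale to the bottom Yukawa coupling $y_b$. Enough entropy is produced only if the messengers are heavy, which at fixed soft masses needs a large $k$. Their decays are sufficiently visible only if $k$ is small compared with $y_b$. The squared soft masses are therefore bounded by a multiple of $y_b^2$, while $m_A^2$ carries a factor $1-y_b^2/y_t^2$. The product has a maximum.

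Several ingredients have precedents. The free-streaming length of a relic with fixed abundance is well known [5,7]. Jedamzik, Lemoine and Moultaka [8] included messenger annihilation into goldstinos and noted that messengers can decay into gravitinos which do not rethermalize (see also Ref. [9]). They left coannihilation for future work. Here we derive the coannihilation rate in closed form, find the goldstino branching ratio in the MGM model, and obtain the resulting bound on $m_{H/A}$.

The paper is organized as follows. Sec. II defines the model and our assumptions. Sec. III derives the cosmological constraints, and Sec. IV bounds the heavy Higgs masses. Sec. V combines the two, and Sec. VI concludes. We use tree-level rates and one-loop running throughout. All numbers follow from the displayed formulas, without a spectrum code.

## II. Minimal Gauge Mediation Model

As in Ref. [1], we take one pair of messengers $\Psi+\bar\Psi$ in the $\mathbf 5+\bar{\mathbf 5}$ of $SU(5)$ and a SUSY-breaking field $Z$, with

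$$W\supset-FZ+(M+kZ)\bar\Psi\Psi+\mu H_uH_d+f_i\,m_{3/2}\Psi\bar 5_i ,\qquad k\le1. \tag{1}$$

The last term is the mixing that makes the messengers unstable [5], and the $f_i$ are free. The fermion in $Z$ is the goldstino $G$. Its scalar partner, the sgoldstino, gets a mass $\lesssim\sqrt F$ from the Kähler potential. This is well below $M$ in the region of interest.

We define

$$\Lambda=\frac{kF}{M},\qquad F=\sqrt3\,m_{3/2}M_P,\qquad m_0=\frac{\Lambda}{16\pi^2}, \tag{2}$$

with $M_P=2.435\times10^{18}$ GeV. At the scale $M$ the gaugino masses are $g_a^2m_0$, the squared scalar masses are $2\sum_aC_ag_a^4m_0^2$, and the $A$-terms vanish.

We use the rounded couplings $(g_3^2,g_2^2,g_1^2,y_t^2)=(1.00,0.40,0.22,0.66)$ at 3 TeV. At $M\simeq6\times10^7$ GeV they become $(0.73,0.42,0.27,0.50)$. Near 3 TeV the Standard Model has $y_b/y_\tau\simeq1.26$. Threshold corrections at $\tan\beta\simeq60$ lower this ratio by up to about 20%, and running to $M$ multiplies it by about $0.8$. Hence $y_b/y_\tau\gtrsim0.8$, and below $M$ we may use

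$$y_\tau^2\le2y_b^2 . \tag{3}$$

The cosmological history is that of Ref. [1]. Gravitinos and messengers start in equilibrium, the gravitino keeps a Fermi–Dirac spectrum and makes up the dark matter, and messenger decay is the only late source of entropy.

We define $T_{\rm RH}$ by $\Gamma=3\mathcal H(T_{\rm RH})$, where $\Gamma$ is the width of the longest-lived messenger and $\mathcal H$ is the Hubble rate. Our two observational inputs are

$$T_{\rm RH}\ge4\ {\rm MeV},\qquad\Delta N_{\rm eff}\le0.15 . \tag{4}$$

Each is weaker than the published limit. At 95% C.L., nucleosynthesis gives $T_{\rm RH}>4.1$ MeV [10], and adding CMB and BAO data gives $5.96$ MeV [11]. With the recent helium measurement, $N_{\rm eff}=2.990\pm0.070$ [12] and $\Delta N_{\rm eff}\lesssim0.13$ [13].

These limits were derived separately, and dark radiation might seem able to replace the neutrinos that are missing at low $T_{\rm RH}$. Helium works against this. Once neutrino oscillations are included, a low $T_{\rm RH}$ raises the helium abundance [14], and so does dark radiation. We have not made a joint fit, so Sec. V also gives the result for a relaxed limit.

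## III. Gravitino Warm Dark Matter

We begin with the mass range. Ref. [1] adopts the criterion $0.01\le\lambda_{\rm FS}/{\rm Mpc}\le0.1$ of Ref. [15]. It redshifts the gravitino momentum from decoupling without the entropy that the messengers inject later. This can be corrected without knowing the dilution factor. The present number density $n=3\zeta(3)T_{3/2}^3/2\pi^2$ is fixed by $\Omega h^2=0.12$, so the present mean momentum is

$$p_0=3.15\,T_{3/2}=1.185\times10^{-4}\ {\rm eV}\;\hat m^{-1/3},\qquad\hat m\equiv m_{3/2}/{\rm keV}. \tag{5}$$

With $a_{\rm nr}=p_0/m_{3/2}$, the free-streaming integral of Ref. [1] is

$$\lambda_{\rm FS}\simeq\frac{a_{\rm nr}}{\mathcal H_0\sqrt{\Omega_r}}\int_0^\infty\frac{da}{\sqrt{a^2+a_{\rm nr}^2}\sqrt{1+a/a_{\rm eq}}}\simeq\frac{a_{\rm nr}}{\mathcal H_0\sqrt{\Omega_r}}\ln\frac{8a_{\rm eq}}{a_{\rm nr}} . \tag{6}$$

To obtain the last form, split the integral at $a_{\rm nr}\ll a_1\ll a_{\rm eq}$. The two parts are $\ln(2a_1/a_{\rm nr})$ and $\ln(4a_{\rm eq}/a_1)$. Using $\Omega_rh^2=4.18\times10^{-5}$ and $a_{\rm eq}=2.92\times10^{-4}$, we get $\lambda_{\rm FS}=0.055\,\hat m^{-4/3}(9.89+\frac43\ln\hat m)$ Mpc. The warm range is therefore

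$$4\ {\rm keV}\lesssim m_{3/2}\lesssim27\ {\rm keV}. \tag{7}$$

Next we consider the entropy. The gravitino decouples far below $M$, when $g_*\le232.5$ (the MSSM and $Z$). Its yield is thus at least $0.417/232.5$, whereas the observed abundance corresponds to $m_{3/2}Y_{3/2}=4.37\times10^{-10}$ GeV. A relic of mass $M$ and yield $Y$ supplies a dilution $\Delta\simeq1.83\,g_*^{1/4}MY/\sqrt{\Gamma M_{\rm Pl}}$ for $\Delta\gg1$, with $M_{\rm Pl}=\sqrt{8\pi}M_P$ [16]. Together these give

$$\frac{m_{3/2}}{0.244\ {\rm keV}}\le\Delta\le0.82\,\frac{MY}{T_{\rm RH}} . \tag{8}$$

Here $Y$ includes the doublet and the triplet messengers. If one of them decays earlier, or if some of the energy is invisible, $\Delta$ is only reduced.

Ref. [1] uses $Y=3.65\times10^{-10}(M/10^6\,{\rm GeV})$, based on the gauge annihilation of the lightest scalar [5,17]. However, freeze-out occurs at $T\simeq M/17$, well above the splitting $\Lambda/2$ within the supermultiplet. All components therefore coannihilate [18], and the rate can be computed in the SUSY limit.

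Consider a messenger in a gauge representation of dimension $d$. For fixed gauge indices, a messenger–antimessenger pair has 16 $s$-wave states. As for supersymmetric atoms [19], they form two multiplets of superspin 0, with four states each, and one multiplet of superspin 1/2, with eight. SUSY makes the inclusive annihilation rate constant within each multiplet, so one state from each suffices.

Assign $R(\Psi)=R(\bar\Psi)=1$ and $R(Z)=0$.

* The scalar pair $|\Psi\bar\Psi\rangle$ and its conjugate have $R=\pm2$. They lie in the two superspin-0 multiplets, which are conjugate and have equal rates.
* The superspin-1/2 multiplet contains the $^3S_1$ fermion pair. Its scalar member is the one $R=0$ scalar that is also odd under $\Psi\leftrightarrow\bar\Psi$, namely $|J\rangle=(|\Psi\Psi^*\rangle-|\bar\Psi^*\bar\Psi\rangle)/\sqrt2$.

Let $t^a$ be the generators multiplied by their gauge couplings. At threshold an exchanged messenger fermion has virtuality $-M^2$, so its chirality-flipping propagator is $1/2M$. Up to an overall sign, its exchange gives

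$$\mathcal L=\frac1{2M}\left(\sqrt2\,\Psi^\dagger t^a\lambda^a+k\bar\Psi G\right)\left(-\sqrt2\,t^b\bar\Psi^\dagger\lambda^b+k\Psi G\right)+{\rm h.c.} \tag{9}$$

The product of the two final spinors has magnitude $2M$. The nonzero amplitudes are then:

| Initial state | Final state | Amplitude, up to a phase |
|---|---|---|
| $\Psi\bar\Psi$ | two gauginos | $2\{t^a,t^b\}$ |
| $\Psi\bar\Psi$ | two goldstinos | $2k^2$ |
| $J$ | gaugino and goldstino, and the conjugate | $2k\,t^a$ each |
| $J$ | MSSM scalar pair, through the $D$-term | $\sqrt2\,t^a\otimes t^a_{\rm MSSM}$ |

The other channels vanish for these states. The $R$-charge allows $|\Psi\bar\Psi\rangle$ to annihilate only into two fermions. For $|J\rangle$, the amplitudes into two gauge bosons or two sgoldstinos cancel between its two components. Fermions of opposite helicity, and a gauge boson with a scalar, cannot have zero angular momentum. Gauge boson exchange in the $s$-channel is $p$-wave.

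Each channel contributes $\sigma v=\sum|\mathcal A|^2/32\pi M^2$, with a factor $1/2$ for identical particles. Let $C_a$ be the Casimirs of the messenger and $C=\sum_ag_a^2C_a$. In this calculation we normalize the $U(1)$ by hypercharge, with coupling $g'$. For $(SU(3),SU(2),U(1))$ the adjoint Casimirs are $N_a=(3,2,0)$, and the total indices of the MSSM chiral fields are $n_a=(6,7,11)$. We also need

$$\sum_{a,b}{\rm Tr}\{t^a,t^b\}^2=d\Big(4C^2-\sum_ag_a^4C_aN_a\Big).$$

The rates for superspin 0 and 1/2, summed over initial gauge indices, are then

$$\sigma_0v=\frac{d}{16\pi M^2}\Big[4C^2-\sum_ag_a^4C_aN_a+k^4\Big],\qquad\sigma_{1/2}v=\frac{d}{16\pi M^2}\Big[4k^2C+\sum_ag_a^4C_an_a\Big]. \tag{10}$$

As a check, take the lightest scalar $\phi=(\Psi-\bar\Psi^*)/\sqrt2$. The state $|\phi\phi^*\rangle$ has weight $1/2$ in the $R=\pm2$ states. Its rate into goldstinos is thus $k^4/32\pi M^2$, in agreement with Eq. (6) of Ref. [8].

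We now average over the $16d^2$ initial states, and include a factor $1/2$ because $Y$ counts both particles and antiparticles. The result is

$$\langle\sigma v\rangle=\frac{\sigma_0v+\sigma_{1/2}v}{4d^2}=\frac{A}{64\pi d\,M^2},\qquad A=(2C+k^2)^2+\sum_ag_a^4C_a(n_a-N_a). \tag{11}$$

We evaluate it with $(g_3^2,g_2^2,g'^2)=(0.70,0.42,0.16)$, taking $g_3$ at the low end of its range. For the doublet and the triplet,

$$A_L=(0.71+k^2)^2+0.73,\qquad A_D=(1.90+k^2)^2+1.99 . \tag{12}$$

Standard freeze-out [20] gives $Y=0.755\,x_f/(\sqrt{g_*}M_PM\langle\sigma v\rangle)$ for each species. Here $x_f=\ln z-\frac12\ln\ln z$, with $z=5.0\times10^{-4}AM_P/M$. At the relevant masses $x_f\simeq16$ for the doublet and $17$ for the triplet. Using 17 for both,

$$MY=6.95\times10^{-17}\ {\rm GeV}^{-1}\,M^2\,\mathcal S(k),\qquad\mathcal S(k)=\frac2{A_L}+\frac3{A_D}. \tag{13}$$

This yield is 2.4 times smaller than that of Ref. [1] at small $k$, and 6 times smaller at $k=1$.

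At $T\lesssim\Lambda/2$ only $\phi$ remains. The rate then tends to $\sigma_0v/2d^2$, which is smaller than Eq. (11) by at most a factor 2.6. Even if this factor applied throughout, Eq. (8) would force $\Lambda/M\lesssim0.03$. Where the bound below is saturated, $\Lambda/M\lesssim0.012$. The late epoch then accounts for at most a tenth of $\int dT\,\langle\sigma v\rangle$, and changes $Y$ by a few percent. Additional hidden-sector channels can only lower $Y$. We have omitted Sommerfeld and $O(1/x_f)$ corrections, and test the sensitivity to them in Sec. V.

Eqs. (8) and (13) bound $M$ from below. Since $\Lambda=kF/M$, they bound $\Lambda$ from above:

$$M\ge\frac{8.8\times10^7\ {\rm GeV}}{\sqrt{\mathcal S}}\left(\frac{m_{3/2}}{27\,{\rm keV}}\frac{T_{\rm RH}}{4\,{\rm MeV}}\right)^{1/2},\qquad\Lambda\le1.29\ {\rm PeV}\;k\sqrt{\mathcal S}\left(\frac{m_{3/2}}{27\,{\rm keV}}\frac{4\,{\rm MeV}}{T_{\rm RH}}\right)^{1/2}. \tag{14}$$

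The function $k^2\mathcal S$ increases on $0\le k\le1$ and reaches $0.84$. Warm gravitinos therefore need $\Lambda\le1.2$ PeV, whichever operator causes the decay. The two sample points of Ref. [1] already fail at this stage. For any $k$, they need $T_{\rm RH}\lesssim2.0$ MeV and $1.1$ MeV respectively.

Finally we turn to the decay products. Set $\epsilon_i=f_im_{3/2}/M$. The mass terms in Eq. (1) are diagonalized by $\bar\Psi\to\bar\Psi-\epsilon_i\bar5_i$ and $\bar5_i\to\bar5_i+\epsilon_i^*\bar\Psi$. This rotation acts on the MSSM Yukawa couplings and also on $kZ\bar\Psi\Psi$, giving

$$\delta W=\epsilon_i^*\,y_{ij}\,H_d\bar\Psi\,10_j-k\epsilon_i\,Z\Psi\bar5_i . \tag{15}$$

Refs. [1,2] keep only the first term. The second is of the same order in $\epsilon$, and it cannot be adjusted independently.

The scalar $\phi$ is an equal mixture of $\Psi$ and $\bar\Psi^*$. Each term in Eq. (15) lets one of these components decay into two fermions. It lets the other decay into two scalars, at the same rate, through the cross term with the mass $M$ in the $F$-term potential. Up to corrections in $\Lambda/M$,

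$$\Gamma(\phi\to Gf)=\Gamma(\phi\to Z\tilde f)=\frac{k^2|\epsilon|^2M}{32\pi},\qquad\Gamma_{\rm MSSM}=\frac{y^2|\epsilon|^2M}{16\pi}, \tag{16}$$

where $f$ is a lepton or a quark. For the doublet, $y^2\le y_\tau^2$. For the triplet, $y^2\le2y_b^2$, the factor 2 counting the components of $Q$. Equality holds for mixing with the third generation alone. By Eq. (3), $y^2\le2y_b^2(M)$ for both species and all $f_i$.

The goldstino in $\phi\to Gf$ has energy $M/2$ and is still relativistic at recombination. Even if every sgoldstino decays visibly, the fraction of the released energy that goes into goldstinos is at least

$$r=\frac{k^2}{4(k^2+y^2)} .$$

These goldstinos are not reabsorbed. The dominant process is inverse decay into a superpartner of mass $m_j$, with $g_j$ states and width $m_j^5/16\pi F^2$. For a goldstino of energy $E$, its rate is

$$\Gamma_{\rm abs}\simeq\sum_j\frac{g_j}2\,\frac{m_j^6\,T}{16\pi F^2E^2}\,e^{-m_j^2/4ET}\lesssim10^2\,\frac{ET^4}{F^2}. \tag{17}$$

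We have maximized over each $m_j$ and used $\sum_jg_j\simeq125$. At the point that sets our bound, $\Gamma_{\rm abs}/\mathcal H\lesssim10^{-5}$. By Eq. (14), the ratio is below a few percent whenever $\Lambda>0.25$ PeV. Smaller $\Lambda$ will be covered without using dark radiation.

The messengers dominate the energy density before they decay, so the ratio of dark to visible radiation is $r/(1-r)$. For $g_*=10.75$ this gives

$$\Delta N_{\rm eff}\ge\frac{43}7\,\frac{k^2}{3k^2+4y^2}. \tag{18}$$

For example, $k=y$ gives $\Delta N_{\rm eff}\ge0.88$. With $\nu=7\Delta N_{\rm eff}^{\max}/43$, Eqs. (4) and (18) imply

$$k^2\le\frac{8\nu}{1-3\nu}\,y_b^2(M)=0.21\,y_b^2(M). \tag{19}$$

An earlier decay relaxes this limit roughly as $g_*^{1/3}$, but it tightens the limit on $\Lambda^2$ in Eq. (14) as $1/T_{\rm RH}$. The weakest combined constraint is therefore at the lowest $T_{\rm RH}$.

## IV. Higgs Masses in the MGM Model

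For $\tan\beta\gtrsim10$, electroweak symmetry breaking gives $m_H^2\simeq m_A^2\simeq m_{H_d}^2-m_{H_u}^2$. We evaluate this at $Q=m_{\tilde t}/\sqrt e$. There the leading squark tadpoles, proportional to $m_{\tilde t}^2[\ln(m_{\tilde t}^2/Q^2)-1]$, vanish. Smaller $\tan\beta$ need not be considered, because Eqs. (14) and (19) then give $\Lambda<0.1$ PeV and a gluino below 1 TeV.

Let $\ell$ be the logarithm of $M$ divided by the running scale, so that $0\le\ell\le L=\ln(M/Q)$. We write $\kappa=1/16\pi^2$ and use the standard one-loop equations [21]. Define

$$I_{t,b}(\ell)=6\kappa\int_0^\ell y_{t,b}^2X_{t,b}\,d\ell',$$

where $X_t=m_Q^2+m_U^2+m_{H_u}^2+A_t^2$ and $X_b=m_Q^2+m_D^2+m_{H_d}^2+A_b^2$.

The gauge contributions to $m_{H_u}^2$ and $m_{H_d}^2$ are equal. The tau Yukawa coupling lowers $m_{H_d}^2$, so dropping it raises $m_A$. Hence

$$m_A^2\le D\equiv I_t-I_b,\qquad X_t=m_0^2S-2I_t-\tfrac13I_b,\qquad X_b=m_0^2S-2I_b-\tfrac13I_t . \tag{20}$$

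Here $m_0^2S(\ell)$ is the sum of the gauge contributions and the squared $A$-term. We neglect its difference between the two sectors, which is at the percent level and smaller than the dropped tau term.

We bound $|A_t|$ by omitting its Yukawa damping. This gives $S(\ell)\le\bar S$, with

$$\bar S=\sum_a2\bar C_a\left[g_a^4(M)+\frac{g_a^4(M)-g_a^4(Q)}{b_a}\right]+\left[\sum_a2\bar C_a\frac{g_a^2(M)-g_a^2(Q)}{b_a}\right]^2 . \tag{21}$$

For $a=1,2,3$ in the GUT normalization, $\bar C_a=(\frac{13}{30},\frac32,\frac83)$ and $b_a=(\frac{33}5,1,-3)$. Eq. (20) implies $dI_t/d\ell\le6\kappa y_t^2(m_0^2\bar S-2I_t)$, which integrates to

$$I_t(L)\le K\Lambda^2,\qquad K=\frac{\kappa^2\bar S}{2}\left(1-e^{-12\kappa\langle y_t^2\rangle L}\right). \tag{22}$$

The brackets denote the average over $\ell$.

Table I evaluates $K$ at the point that will saturate our bound, and at the two sample points of Ref. [1]. The latter provide a check. The left-handed selectron has the same gauge contribution as $H_u$, so $I_t\simeq\mu^2+m_{\tilde e_L}^2$. Eq. (22) lies about 7% above the published SOFTSUSY values at both points.

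**Table I.** Evaluation of Eqs. (21) and (22). The stop masses at Points I and II and the last row come from Table II of Ref. [1].

| | Reference point | Point I | Point II |
|---|---|---|---|
| $\Lambda$ (PeV) | 0.42 | 1.3 | 1.7 |
| $M$ ($10^7$ GeV) | 6.2 | 5.0 | 3.5 |
| $m_{\tilde t}$ (TeV) | 3.5 | 10.1 | 13.1 |
| $L$ | 10.3 | 9.0 | 8.4 |
| $g_3^2(M),\ g_3^2(Q)$ | 0.73, 1.01 | 0.70, 0.92 | 0.70, 0.90 |
| $\langle y_t^2\rangle$ | 0.575 | 0.54 | 0.53 |
| $\bar S$ | 4.7 | 4.1 | 4.0 |
| $10^5K$ | 3.4 | 2.5 | 2.3 |
| $K\Lambda^2$ (TeV$^2$) | 6.1 | 43 | 66 |
| $\mu^2+m_{\tilde e_L}^2$ (TeV$^2$) | – | 40 | 62 |

The coefficient $K$ varies slowly. Over this range it is well described by

$$K\simeq3.4\times10^{-5}\left(\frac{\Lambda}{0.42\,{\rm PeV}}\right)^{-1/4}\left(\frac{M}{6\times10^7\,{\rm GeV}}\right)^{0.06}. \tag{23}$$

It remains to include the bottom Yukawa coupling. Let $\rho(\ell)=y_b^2/y_t^2$ and $u=\rho(0)$. Eq. (20) gives $X_t-X_b=-\frac53D$, and therefore

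$$\frac{dD}{d\ell}=(1-\rho)\frac{dI_t}{d\ell}-10\kappa y_b^2D .$$

The last term is non-positive wherever $D\ge0$. Integrating from the last zero of $D$, we find

$$m_A^2\le(1-\rho_{\min})\,K\Lambda^2 , \tag{24}$$

where $\rho_{\min}$ is the minimum of $\rho$ on $[0,L]$.

In the running of $\rho$ the tau coupling acts in the unfavorable direction, so we keep it. Using Eq. (3) and $\frac25g_1^2\le0.22\,y_t^2$,

$$\frac{d\ln\rho}{d\ell}=2\kappa\left[5(y_t^2-y_b^2)-y_\tau^2-\tfrac25g_1^2\right]\ge-14\kappa y_t^2\,(\rho-0.68). \tag{25}$$

If $u\le0.68$, the ratio cannot fall below its initial value, so $\rho_{\min}=u$. If $0.68<u\le1.32$, the excess $\rho-0.68$ remains at least $(u-0.68)\,e^{-14\kappa u\langle y_t^2\rangle L}$. The exponential is at least $1/2$, because $14\kappa\langle y_t^2\rangle L\simeq0.52$. Thus

$$1-\rho_{\min}\le\begin{cases}1-u,&u\le0.68,\\[2pt](1.32-u)/2,&0.68<u\le1.32.\end{cases} \tag{26}$$

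For larger $u$, the same comparison gives $\rho_{\min}\ge1$, and there is no vacuum with $m_A^2>0$. In all cases $u(1-\rho_{\min})\le1/4$.

Neither $B$ nor the sign of $\mu$ enters Eqs. (24) and (26). This is useful because the radiatively generated $B$ is a small difference of gaugino and Yukawa terms [1,3], and is sensitive to higher orders.

## V. Results of Analysis

With $y_t^2(M)=0.50$, Eq. (19) becomes $k^2\le0.105\,u$. We insert this in Eq. (14) and use Eq. (7). Since $k^2\mathcal S$ is increasing,

$$\Lambda^2\le(1.29\ {\rm PeV})^2\times0.105\,u\;\mathcal S\big(\sqrt{0.105\,u}\big). \tag{27}$$

At fixed $kF$, the product $K\Lambda^2$ increases with $\Lambda$. Eq. (24) is therefore largest when Eq. (27) is saturated. Apart from the slowly varying factors $K$ and $\mathcal S$, the bound on $m_A^2$ is proportional to $u(1-\rho_{\min})$, which peaks at $u=1/2$. There

$$k=0.23,\qquad\mathcal S=2.04,\qquad\Lambda=0.424\ {\rm PeV},\qquad M=6.2\times10^7\ {\rm GeV}.$$

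This is the reference point of Table I, and it gives $m_A^2\le\frac12\times6.1\ {\rm TeV}^2$, or $m_A\le1.75$ TeV.

Including the slow factors changes $u(1-u)$ into approximately $u^{0.83}(1-u)$. The peak moves to $u\simeq0.45$, and the bound rises by less than 1%. In the remaining region $\Lambda\le0.25$ PeV, Eq. (24) alone gives $m_A\le\sqrt K\Lambda<1.7$ TeV. We conclude that

$$\boxed{\,m_{H/A}\lesssim1.8\ {\rm TeV}\,} \tag{28}$$

for all $k\le1$, $f_i$ and $\tan\beta$, and for either sign of $\mu$.

Table II shows how the result depends on the inputs. The bound scales approximately as $(m_{3/2}\,\Delta N_{\rm eff}/T_{\rm RH})^{0.44}$.

**Table II.** The upper bound when one input is changed. The values of $k$ and $\Lambda$ refer to $u=1/2$.

| Change of input | $k$ | $\Lambda$ (PeV) | Bound on $m_{H/A}$ (TeV) |
|---|---|---|---|
| None | 0.23 | 0.42 | **1.8** |
| Sgoldstinos decay into goldstinos | 0.16 | 0.30 | 1.3 |
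| Messenger yield 30% larger | 0.23 | 0.48 | 2.0 |
| $\Delta N_{\rm eff}\le0.4$ | 0.40 | 0.70 | 2.8 |
| $m_{3/2}\le100$ keV, as in Ref. [1] | 0.23 | 0.82 | 3.2 |

The second row applies to a heavy sgoldstino, for which $r$ doubles. The third is an allowance for the omitted corrections to freeze-out. The fourth is roughly what would be allowed if dark radiation could replace missing neutrinos one for one near $T_{\rm RH}=4.4$ MeV, where the neutrinos contribute $N_{\rm eff}\simeq2.75$ [10]. The last row shows that we improve on 4 TeV even without correcting the warm mass range.

We now compare with experiment. At these messenger masses the condition $B(M)=0$ selects $\tan\beta\simeq50$–$60$ [1]. In that range the ATLAS search for $H/A\to\tau\tau$ [22] excludes $m_A\lesssim2$ TeV [1,23]. Eq. (28) lies below this limit, so with the inputs of Eq. (4) no allowed region remains at leading order. We have taken the collider limit as quoted, without a recast. The margin is modest, and the relaxed inputs in the last two rows of Table II would leave a window above 2 TeV.

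The light Higgs mass gives independent support for the exclusion. Since $u<1.32$, Eq. (27) implies

$$\Lambda\lesssim0.66\ {\rm PeV}\left(\frac{m_{3/2}}{27\,{\rm keV}}\right)^{1/2}. \tag{29}$$

Ref. [1] needs $\Lambda\simeq1.3$ PeV for $m_h=125$ GeV. At that value, Eq. (29) requires $m_{3/2}\gtrsim100$ keV and hence $\lambda_{\rm FS}\lesssim2\times10^{-3}$ Mpc. Such a gravitino is cold by the adopted criterion. This comparison inherits the theoretical uncertainty of the Higgs mass calculation, which does not affect Eq. (28).

## VI. Conclusion

We have reexamined the MGM model with gravitino WDM diluted by messenger decay. The warm range ends at 27 keV, and coannihilation limits the entropy that the messengers can supply. The mixing that lets them decay also produces goldstinos, so the messenger coupling $k$ must be small compared with $y_b$. These constraints allow heavy superpartners only when $y_b$ is large, and a large $y_b$ reduces $m_A$. The upper bound on $m_{H/A}$ falls from about 4 TeV to $1.8$ TeV, and it no longer depends on $m_h$ or on the $B$-term.

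The result is a leading-order bound for one messenger pair with a thermal abundance, under the limits of Eq. (4). It does not exclude a colder gravitino, an additional source of entropy, or a larger messenger sector. The dark radiation could also be removed by a mixing proportional to $M+kZ$, although Eq. (14) would still apply. For the scenario of Ref. [1] itself, the whole predicted range of $m_{H/A}$ lies within the region already searched at the LHC.
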